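\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Def}[Lemma]{Definition}
\newtheorem{prop}[Lemma]{Proposition}
\newtheorem{theorem}[Lemma]{Theorem}
\newtheorem{coro}[Lemma]{Corollary}
\newtheorem{rema}[Lemma]{Remark}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Ann}{{\rm Ann}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\charr}{{\rm char\,}}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\umod}{{\rm \underline{mod}}\mbox{-}}
\newcommand{\ZZ}{{\rm Z}}
\newcommand{\HH}{{\rm HH}}
\newcommand{\uF}{\underline{\mathcal F}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\qq}{\mathfrak{q}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ee}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ot}{\otimes}
\newcommand{\kk}{\mathbf{k}}
\newenvironment{Proof}[1][Proof.]{\begin{trivlist}
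\item[\hskip \labelsep {\bfseries #1}]}{\hfill$\Box$\end{trivlist}}
\numberwithin{equation}{section}

\begin{document}
\title{K\"ulshammer ideals in arbitrary characteristic and annihilators of stable categories.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Using traces of nilpotent matrices, we construct a decreasing sequence of ideals $L_m$ in the center of a finite dimensional algebra over any field. These ideals are derived invariants. For a symmetric algebra, $L_m$ is exactly the annihilator of the stable category of flags of $m-1$ modules. In positive characteristic the K\"ulshammer ideals are recovered from these annihilators, and the new ideals separate algebras that the K\"ulshammer ideals do not. We also determine which Hochschild cohomology classes act trivially on the stable module category.
\end{abstract}

\section{Introduction}
Let $\Lambda$ be a symmetric algebra over a field of characteristic $p>0$. Raising to the $p$-th power is additive on $\HH_0(\Lambda)=\Lambda/[\Lambda,\Lambda]$, and the K\"ulshammer ideals
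$$K_r\Lambda=\{z\in \ZZ(\Lambda)\mid za\in[\Lambda,\Lambda]\mbox{ whenever }a^{p^r}\in[\Lambda,\Lambda]\}$$
record its failure to be injective \cite{Kul}. These ideals are preserved by derived equivalences \cite{Zim}, and the quotients of the center by them are preserved by stable equivalences of Morita type \cite{KLZ}. They can separate algebras that differ only by a scalar in a relation \cite{HZ}. Versions for non-symmetric algebras appear in \cite{BHZ,VZ}. Volkov and Zvonareva \cite{VZ} carried the construction over to graded centers of triangulated categories and proposed to study it for the stable category. All these constructions need the $p$-th power map, and none of them says what membership in $K_r\Lambda$ means for modules.

In this paper we remove the restriction on the characteristic and supply such a meaning. For a finite dimensional algebra $\Lambda$ over any field and any $m\ge 1$, put
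$$L_m\Lambda=\{z\in\ZZ(\Lambda)\mid z\,\tr(d)\in[\Lambda,\Lambda]\mbox{ for every square matrix $d$ over $\Lambda$ with }d^m=0\}.$$
These ideals decrease from the center to the Reynolds ideal. They are invariant under derived equivalences, and the algebras $\ZZ(\Lambda)/L_m\Lambda$ are invariant under stable equivalences of Morita type (Theorem \ref{inv}). The proof adapts the transfer method of \cite{KLZ,LZZ}.

Now let $\Lambda$ be symmetric, and let $\uF_m\Lambda$ be the stable category of flags $X_1\subseteq\dots\subseteq X_{m-1}$ of $\Lambda$-modules. Our main result (Theorem \ref{ann}) is the equality
$$L_m\Lambda=\{z\in\ZZ(\Lambda)\mid z\mbox{ acts as zero on }\uF_m\Lambda\}.$$
In particular, $L_2\Lambda$ is the kernel of the canonical map from $\ZZ(\Lambda)$ to the center of $\umod\Lambda$. This map was studied in \cite{Lin}, and it was computed for Brauer tree algebras and truncated polynomial rings in \cite{KL,KY}. For commutative rings its kernel is the cohomology annihilator of Iyengar and Takahashi \cite{IT}, which Esentepe determined for Gorenstein curve singularities \cite{Ese}.

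In characteristic $p$ one has $K_r\Lambda\subseteq L_{p^r}\Lambda$, so K\"ulshammer ideals annihilate stable categories. The inclusion can be strict, but an explicit symmetric algebra $B$ and a central element $\omega\in B$ repair the difference (Theorem \ref{test}):
$$K_r\Lambda=\{z\in\ZZ(\Lambda)\mid z\ot\omega\mbox{ acts as zero on }\uF_{p^r}(\Lambda\ot B)\}.$$
This describes the classical ideals through centers of triangulated categories. For commutative algebras, and for group algebras with abelian Sylow $p$-subgroups, no auxiliary algebra is needed. We obtain a closed formula for the cohomology annihilator of every finite dimensional commutative Gorenstein algebra of characteristic two. For $m=2$ we also extend the main result to all degrees of Hochschild cohomology (Theorem \ref{higher}).

Our invariants see only the part of $\HH_0(\Lambda)$ that comes from the radical. The remaining part counts simple modules, and its stable invariance is the Auslander--Reiten conjecture for stable equivalences of Morita type (see \cite{LZZ}, and \cite{CX} for recent work). We do not settle that conjecture.

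The last section computes the ideals for monomial algebras and their trivial extensions, and compares them with the classical ones.

\section{Traces of nilpotent matrices}\label{traces}

All algebras are finite dimensional over a field $\kk$ unless stated otherwise. Modules are finitely generated right modules, and $\ot$ means $\ot_{\kk}$. We write $J_\Lambda$ for the radical of $\Lambda$ and $[a]$ for the class of $a$ in $\HH_0(\Lambda)$.

The Hattori--Stallings trace $\tr(f)\in\HH_0(\Lambda)$ of a square matrix $f$ is the class of the sum of its diagonal entries. The trace of an endomorphism of a projective module is defined by extending the endomorphism by zero to a free module. One has $\tr(fg)=\tr(gf)$, and the trace is additive along an invariant filtration with projective factors. For an endomorphism of a bounded complex of projective modules, the alternating sum of the traces depends only on the homotopy class (see \cite{Len}).

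\begin{Def}{\rm For $m\ge1$, let $N_m\Lambda\subseteq\HH_0(\Lambda)$ be the set of all $\tr(d)$, where $d$ is an endomorphism of a projective module and $d^m=0$. We put
$$L_m\Lambda=\Ann_{\ZZ(\Lambda)}(N_m\Lambda).$$
Let $N_\infty\Lambda$ be the image of $J_\Lambda$ in $\HH_0(\Lambda)$. Its annihilator $R\Lambda$ is the {\it Reynolds ideal}.}
\end{Def}

\begin{Lemma}\label{basic}
The sets $N_m\Lambda$ form an increasing sequence of $\ZZ(\Lambda)$-submodules of $N_\infty\Lambda$, and $N_m\Lambda=N_\infty\Lambda$ if $J_\Lambda^m=0$. Hence
$$\ZZ(\Lambda)=L_1\Lambda\supseteq L_2\Lambda\supseteq\dots\supseteq R\Lambda$$
is a sequence of ideals that reaches $R\Lambda$.
\end{Lemma}
\begin{Proof}
If $d^m=0$, $e^m=0$ and $z$ is central, then $(d\oplus e)^m=0$ and $(zd)^m=0$. So $N_m\Lambda$ is a submodule. Over the semisimple algebra $\Lambda/J_\Lambda$, a nilpotent endomorphism is strictly triangular with respect to the kernels of its powers, and so it has trace zero. This gives $N_m\Lambda\subseteq N_\infty\Lambda$. If $J_\Lambda^m=0$, then matrices of size one give the opposite inclusion.
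\end{Proof}

Let $U$ be a $\Lambda$-$\Gamma$-bimodule that is projective over $\Gamma$. The {\it transfer} $t_U:\HH_0(\Lambda)\to\HH_0(\Gamma)$ sends $[a]$ to the trace of left multiplication by $a$ on $U$. For a bounded complex of such bimodules we put $t_U=\sum_i(-1)^it_{U^i}$. Writing endomorphisms as block matrices, one gets
\begin{equation}\label{transfer}
t_U(\tr(f))=\sum_i(-1)^i\tr(f\ot_\Lambda U^i)
\end{equation}
for any endomorphism $f$ of a projective $\Lambda$-module. It follows that $t_Vt_U=t_{U\ot_\Gamma V}$ whenever the transfers are composable.

\begin{Lemma}\label{preserve}
One has $t_U(N_m\Lambda)\subseteq N_m\Gamma$ for $1\le m\le\infty$.
\end{Lemma}
\begin{Proof}
If $f^m=0$, then $(f\ot_\Lambda U^i)^m=0$ for every $i$. Apply \eqref{transfer} and Lemma \ref{basic}.
\end{Proof}

\begin{Lemma}\label{proj}
Let $\Pi$ be a projective $\Lambda$-$\Gamma$-bimodule and let $\psi$ be a bimodule endomorphism of $\Pi$. For $a\in J_\Lambda$, the $\Gamma$-linear map $u\mapsto a\psi(u)$ has trace zero.
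\end{Lemma}
\begin{Proof}
The quotient $J_\Lambda^i\Pi/J_\Lambda^{i+1}\Pi$ is a summand of a sum of copies of $(J_\Lambda^i/J_\Lambda^{i+1})\ot\Gamma$, so it is projective over $\Gamma$. The given map sends $J_\Lambda^i\Pi$ into $J_\Lambda^{i+1}\Pi$.
\end{Proof}

A {\it stable equivalence of Morita type} between $\Lambda$ and $\Gamma$ is a pair of bimodules ${}_\Lambda U_\Gamma$ and ${}_\Gamma V_\Lambda$, projective on both sides, such that $U\ot_\Gamma V\cong\Lambda\oplus\Pi$ and $V\ot_\Lambda U\cong\Gamma\oplus\Pi'$ with $\Pi$ and $\Pi'$ projective bimodules \cite{Bro}.

\begin{theorem}\label{inv}
Let $\Lambda$ and $\Gamma$ be algebras over an arbitrary field.
\begin{enumerate}
\item If they are derived equivalent, then there is an algebra isomorphism $\ph:\ZZ(\Lambda)\to\ZZ(\Gamma)$ with $\ph(L_m\Lambda)=L_m\Gamma$ for all $m$.
\item If they are stably equivalent of Morita type, then $\ZZ(\Lambda)/L_m\Lambda\cong\ZZ(\Gamma)/L_m\Gamma$ as algebras for all $m$.
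\end{enumerate}
In both cases there is a linear isomorphism $N_\infty\Lambda\to N_\infty\Gamma$ that maps $N_m\Lambda$ onto $N_m\Gamma$ for all $m$.
\end{theorem}
\begin{Proof}
In the first case, \cite{Ric} provides bounded complexes of bimodules $U$ and $V$, with terms projective on both sides, such that $U\ot_\Gamma V\cong\Lambda$ and $V\ot_\Lambda U\cong\Gamma$ in the derived categories of bimodules. It also provides an algebra isomorphism $\ph$ such that left multiplication by $z$ and right multiplication by $\ph(z)$ define the same endomorphism of $U$ in the derived category. By homotopy invariance of the trace, $t_U$ and $t_V$ are mutually inverse and $t_U(zx)=\ph(z)t_U(x)$. Lemma \ref{preserve} gives $t_U(N_m\Lambda)=N_m\Gamma$, and the first assertion follows.

In the second case $t_Vt_U={\rm Id}+t_\Pi$ and $t_Ut_V={\rm Id}+t_{\Pi'}$. By Lemmas \ref{preserve} and \ref{proj}, $t_U$ restricts to isomorphisms $N_m\Lambda\to N_m\Gamma$ for $1\le m\le\infty$.

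On bimodules that are projective on both sides, the functors $U\ot_\Gamma-$ and $V\ot_\Lambda-$ are mutually inverse modulo projective bimodules. So $\ZZ(\Gamma)$ maps onto the stable endomorphism ring of the bimodule $U$. Hence for $z\in\ZZ(\Lambda)$ there is $z'\in\ZZ(\Gamma)$ such that the map $u\mapsto zu-uz'$ equals $\beta\alpha$, where $\alpha$ is a bimodule map from $U$ to a projective bimodule and $\beta$ is a bimodule map back. For $a\in J_\Lambda$, Lemma \ref{proj} gives
$$t_U[za]-z't_U[a]=\tr(a\beta\alpha)=\tr(a\alpha\beta)=0.$$
Thus conjugation by $t_U$ embeds the image of $\ZZ(\Lambda)$ in $\End_\kk(N_m\Lambda)$ into the image of $\ZZ(\Gamma)$ in $\End_\kk(N_m\Gamma)$. These images are $\ZZ(\Lambda)/L_m\Lambda$ and $\ZZ(\Gamma)/L_m\Gamma$. By symmetry they have the same dimension, so the embedding is an isomorphism.
\end{Proof}

For large $m$, the first assertion is the derived invariance of the Reynolds ideal, which is noted in all characteristics in \cite[Section 6]{VZ}.

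\section{Annihilators of stable categories}\label{annih}

In this section $\Lambda$ is symmetric. Thus there is a linear form $\lambda$ on $\HH_0(\Lambda)$ such that the bilinear form $(a,b)\mapsto\lambda[ab]$ on $\Lambda$ is nondegenerate. We use three standard consequences.
\begin{itemize}
\item Projective and injective modules coincide.
\item For projective modules $P$ and $Q$, the formula $\langle f,g\rangle=\lambda\,\tr(fg)$ defines a perfect pairing of $\Hom_\Lambda(Q,P)$ with $\Hom_\Lambda(P,Q)$.
\item The pairing $(z,x)\mapsto\lambda(zx)$ of $\ZZ(\Lambda)$ with $\HH_0(\Lambda)$ is perfect. The annihilator of a $\ZZ(\Lambda)$-submodule of $\HH_0(\Lambda)$ is its orthogonal complement. In particular, $L_m\Lambda=(N_m\Lambda)^\perp$.
\end{itemize}

\begin{Def}{\rm Let $m\ge2$. A {\it flag} $X_\bullet$ is a chain of modules
$$0=X_0\subseteq X_1\subseteq\dots\subseteq X_{m-1}=X.$$
A morphism of flags is a homomorphism that preserves the chains. The category $\uF_m\Lambda$ is the category of flags modulo the morphisms that factor through a flag of projective modules.}
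\end{Def}

This is the stable monomorphism category, and it is triangulated \cite{Chen}. Note that $\uF_2\Lambda=\umod\Lambda$. The center of $\Lambda$ acts on $\uF_m\Lambda$ by multiplication.

A flag of projective modules splits. It is therefore a sum of flags that vanish in positions less than some $i$ and equal one projective module $Q$ from position $i$ on. Consequently, an endomorphism of $X_\bullet$ is zero in $\uF_m\Lambda$ if and only if it is a sum, over $1\le i\le m-1$, of compositions
\begin{equation}\label{zero}
X\twoheadrightarrow X/X_{i-1}\longrightarrow Q_i\longrightarrow X_i\hookrightarrow X\qquad\mbox{with $Q_i$ projective.}
\end{equation}

The next lemma is an explicit form of Auslander--Reiten duality for flags. For this duality in general see \cite{XZZ}, and for the relation between flags and differentials with $d^m=0$ see \cite{IKM}.

\begin{Lemma}\label{dual}
Let $X_\bullet$ be a flag. Embed $X$ into a projective module $P=X_m$ and put
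$$\nn=\{d\in\End_\Lambda(P)\mid dX_i\subseteq X_{i-1}\mbox{ for }1\le i\le m\}.$$
Suppose that $f\in\End_\Lambda(P)$ preserves all $X_i$. Then the induced endomorphism of $X_\bullet$ is zero in $\uF_m\Lambda$ if and only if $\langle f,d\rangle=0$ for all $d\in\nn$.
\end{Lemma}
\begin{Proof}
Let $\nn_i=\{d\in\End_\Lambda(P)\mid dX_i\subseteq X_{i-1}\}$. Then $\nn=\bigcap_{i=1}^m\nn_i$, and so $\nn^\perp=\sum_{i=1}^m\nn_i^\perp$.

Fix $i$. Choose maps $\pi:Q\to P$ and $\iota:P\to I$, with $Q$ and $I$ projective, such that the image of $\pi$ is $X_i$ and the kernel of $\iota$ is $X_{i-1}$. Then $\nn_i$ is the kernel of the linear map
$$\End_\Lambda(P)\to\Hom_\Lambda(Q,I),\qquad d\mapsto\iota d\pi.$$
Its adjoint is $h\mapsto\pi h\iota$. Hence $\nn_i^\perp=\{\pi h\iota\mid h\in\Hom_\Lambda(I,Q)\}$. Since projective modules are injective, this is the space $\qq_i$ of all compositions
$$P\twoheadrightarrow P/X_{i-1}\longrightarrow Q'\longrightarrow X_i\hookrightarrow P\qquad\mbox{with $Q'$ projective.}$$

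Since $X_m=P$ is projective, $\qq_m$ consists of all endomorphisms of $P$ that vanish on $X$. For $i<m$, every map from $X/X_{i-1}$ to a projective module extends to $P/X_{i-1}$. So the restrictions to $X$ of the elements of $\qq_i$ are exactly the maps \eqref{zero}. Therefore $f\in\sum_{i=1}^m\qq_i$ if and only if $f|_X$ is a sum of maps \eqref{zero}.
\end{Proof}

\begin{theorem}\label{ann}
Let $\Lambda$ be a symmetric algebra over an arbitrary field, and let $m\ge2$. A central element $z$ acts as zero on $\uF_m\Lambda$ if and only if $z\in L_m\Lambda$.
\end{theorem}
\begin{Proof}
By Lemma \ref{dual}, $z$ acts as zero on $X_\bullet$ if and only if $\lambda(z\,\tr(d))=0$ for all $d\in\nn$. Every $d\in\nn$ satisfies $d^m=0$. Conversely, an endomorphism $d$ of a projective module with $d^m=0$ belongs to the space $\nn$ of the flag $X_i=\Ker d^i$. So $z$ acts as zero on all flags if and only if $z\in(N_m\Lambda)^\perp=L_m\Lambda$.
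\end{Proof}

\begin{coro}\label{ext}
For a symmetric algebra $\Lambda$ and any $n\ge1$,
$$L_2\Lambda=\bigcap_{X,Y}\Ann_{\ZZ(\Lambda)}\Ext^n_\Lambda(X,Y),$$
where $X$ and $Y$ run through all modules.
\end{coro}
\begin{Proof}
One has $\Ext^n_\Lambda(X,Y)=\underline{\Hom}_\Lambda(\Omega^nX,Y)$, and the syzygy functor $\Omega$ is an autoequivalence of $\umod\Lambda$.
\end{Proof}

\section{Positive characteristic}\label{charp}

In this section $\charr\kk=p>0$, $r\ge1$ and $q=p^r$. For any algebra $\Lambda$, the formula $\xi_p[a]=[a^p]$ defines an additive endomorphism of $\HH_0(\Lambda)$ \cite{Kul}. Its $r$-th power has kernel $T_r\Lambda$, which is a $\ZZ(\Lambda)$-submodule. As in \cite{VZ}, we put $K_r\Lambda=\Ann_{\ZZ(\Lambda)}(T_r\Lambda)$. For a symmetric algebra this is the classical K\"ulshammer ideal $(T_r\Lambda)^\perp$.

\begin{Lemma}\label{incl}
One has $N_q\Lambda\subseteq T_r\Lambda$, and hence $K_r\Lambda\subseteq L_q\Lambda$.
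\end{Lemma}
\begin{Proof}
Write a matrix as $d=\sum a_{ij}E_{ij}$ and use the additivity of $\xi_p$ for the matrix algebra. This shows that $d^q$ is congruent to $\sum a_{ii}^qE_{ii}$ modulo commutators. Thus $\xi_p^r(\tr(d))=\tr(d^q)$.
\end{Proof}

\begin{coro}\label{kills}
If $\Lambda$ is symmetric, then $K_r\Lambda$ acts as zero on $\uF_m\Lambda$ for $2\le m\le q$. In particular, $K_1\Lambda$ annihilates $\Ext^n_\Lambda(X,Y)$ for all $X$, $Y$ and $n\ge1$.
\end{coro}
\begin{Proof}
Combine Lemma \ref{incl}, Theorem \ref{ann} and Corollary \ref{ext}.
\end{Proof}

\begin{rema}\label{groups}{\rm
For a finite group $G$, the map $\xi_p$ is semilinear and acts on the basis of conjugacy classes. So $T_r\kk G$ is spanned by the differences $[g]-[h]$ with $g^q$ conjugate to $h^q$. Therefore, for any conjugacy class $C$, the element $\sum_{g^p\in C}g$ lies in $K_1\kk G$. By Corollary \ref{kills}, its action on every $\kk G$-module factors through a projective module. For the trivial module and $p$ dividing $|G|$, this is the congruence of Frobenius: the number of $g$ with $g^p\in C$ is divisible by $p$.}
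\end{rema}

The inclusion in Lemma \ref{incl} can be strict, as we show in Section \ref{examples}. We now construct the algebra that recovers $K_r\Lambda$ in general.

Fix $s\ge1$. Let $F$ be the free algebra on the letters $\theta$ and $\alpha_i,\beta_i,\gamma_i$ for $1\le i\le s$. Define a linear form $W$ on $F$ as follows. It equals $1$ on $\theta^q$ and on each of the $q$ distinct rotations of each word $\alpha_i\beta_i\gamma_i^{q-2}$. It equals $0$ on all other words. Then $W(yy')=W(y'y)$, and so
$$I=\{y\in F\mid W(yF)=0\}$$
is an ideal. It contains all words of length greater than $q$.

\begin{Def}{\rm We put $B_{q,s}=F/I$ and $\omega=\theta^{q-1}\in B_{q,s}$.}
\end{Def}

The algebra $B_{q,s}$ is finite dimensional and symmetric with respect to $W$. A word $w$ of length $q$ equals $W(w)\theta^q$ in $B_{q,s}$. For $y\in F$, the scalar $W(\omega y)$ is the coefficient of the word $\theta$ in $y$. This coefficient vanishes on commutators, and hence $\omega$ is central.

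\begin{theorem}\label{test}
Let $\Lambda$ be a symmetric algebra, let $s\ge\dim\Lambda$, and put $B=B_{q,s}$. For $z\in\ZZ(\Lambda)$ the following conditions are equivalent:
\begin{enumerate}
\item $z\in K_r\Lambda$;
\item $z\ot\omega\in L_q(\Lambda\ot B)$;
\item $z\ot\omega$ acts as zero on $\uF_q(\Lambda\ot B)$.
\end{enumerate}
\end{theorem}
\begin{Proof}
The algebra $\Lambda\ot B$ is symmetric with respect to $\lambda\ot W$, so the last two conditions are equivalent by Theorem \ref{ann}. Write an element of $\Lambda\ot B$ as $y=\sum_wy_w\ot w$, where $w$ runs through words and $y_w\in\Lambda$. Then
\begin{equation}\label{coef}
(\lambda\ot W)\big((z\ot\omega)y\big)=\lambda[zy_\theta].
\end{equation}

Suppose that $z\in K_r\Lambda$ and $[y]\in N_q(\Lambda\ot B)$. By Lemma \ref{incl} and the additivity of $\xi_p$, we have $\sum_w[y_w^q\ot w^q]=0$. Apply the map $[a\ot b]\mapsto W(b)[a]$ to this equality. The only word $w$ with $W(w^q)\ne0$ is $\theta$, so we get $[y_\theta^q]=0$. Hence the right side of \eqref{coef} vanishes. This proves that $z\ot\omega\in L_q(\Lambda\ot B)$.

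Conversely, suppose that $z\ot\omega\in L_q(\Lambda\ot B)$, and let $[x]\in T_r\Lambda$. Expanding the first arguments of commutators in a basis of $\Lambda$, we can write $x^q=\sum_{i=1}^s(a_ib_i-b_ia_i)$. Put
$$d=x\ot\theta+\sum_{i=1}^s(a_i\ot\alpha_i+b_i\ot\beta_i+1\ot\gamma_i).$$
In $q-1$ of the rotations of $\alpha_i\beta_i\gamma_i^{q-2}$ the letter $\alpha_i$ precedes $\beta_i$, and in the remaining one it follows $\beta_i$. Since $q=0$ in $\kk$,
$$d^q=\Big(x^q+\sum_{i=1}^s\big((q-1)a_ib_i+b_ia_i\big)\Big)\ot\theta^q=0.$$
Thus $[d]\in N_q(\Lambda\ot B)$, and \eqref{coef} gives $\lambda[zx]=0$. So $z\in(T_r\Lambda)^\perp=K_r\Lambda$.
\end{Proof}

\begin{prop}\label{equal}
One has $N_q\Lambda=T_r\Lambda$ and $L_q\Lambda=K_r\Lambda$ if $\Lambda$ is commutative, or if $\Lambda=\kk G$ for a finite group $G$ with abelian Sylow $p$-subgroups.
\end{prop}
\begin{Proof}
By Lemma \ref{incl}, it is enough to span $T_r\Lambda$ by classes of elements whose $q$-th power is zero. In the commutative case $T_r\Lambda$ consists of such elements.

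For $\kk G$, Remark \ref{groups} shows that $T_r\kk G$ is spanned by the classes $[g]-[h]$ with $g^q=h^q$. Write $g=g_pg_{p'}$ and $h=h_ph_{p'}$ for the decompositions into $p$-parts and $p'$-parts. Then $g_{p'}=h_{p'}$ and $g_p^q=h_p^q$. Both $g_p$ and $h_p$ lie in $H=C_G(g_{p'})\cap C_G(g_p^q)$. After conjugating $h$ by an element of $H$, we may assume that they lie in one Sylow $p$-subgroup of $H$. This changes neither $[h]$ nor $h^q$. Now $g$ and $h$ commute, and so $(g-h)^q=0$.
\end{Proof}

\begin{coro}\label{two}
Let $\charr\kk=2$, and let $\Lambda$ be a commutative Gorenstein algebra or the group algebra of a finite group with abelian Sylow $2$-subgroups. A central element annihilates all the groups $\Ext^1_\Lambda(X,Y)$ if and only if it lies in $K_1\Lambda$. In the commutative case,
$$\bigcap_{X,Y}\Ann_\Lambda\Ext^1_\Lambda(X,Y)=\Ann_\Lambda\{a\in\Lambda\mid a^2=0\}.$$
\end{coro}
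\begin{Proof}
These algebras are symmetric, so Corollary \ref{ext} and Proposition \ref{equal} apply.
\end{Proof}

For complete intersections this ideal can be read off from the equations by an argument in the style of Fedder \cite{Fed}.

\begin{coro}
Let $\kk$ be perfect, let $S=\kk[[x_1,\dots,x_n]]$, and let $\Lambda=S/(f_1,\dots,f_n)$ for a regular sequence $f_1,\dots,f_n$. Write
$$(f_1\cdots f_n)^{q-1}=\sum_{0\le\mu_1,\dots,\mu_n<q}g_\mu^qx^\mu.$$
Then the annihilator of $\uF_q\Lambda$ is generated by the classes of the elements $g_\mu$. For $q=2$ this ideal is the cohomology annihilator of $\Lambda$.
\end{coro}
\begin{Proof}
Let $\mathfrak a=(f_1,\dots,f_n)$ and $a\in S$. Since the sequence is regular, $a^q\in\mathfrak a$ if and only if $a^q(f_1\cdots f_n)^{q-1}\in(f_1^q,\dots,f_n^q)$. The monomials $x^\mu$ form a basis of $S$ over its subring of $q$-th powers. So the last condition means that $ag_\mu\in\mathfrak a$ for all $\mu$. Thus $T_r\Lambda$ is the annihilator of the ideal generated by the $g_\mu$. As $\Lambda$ is self-injective, this ideal equals $\Ann_\Lambda(T_r\Lambda)=K_r\Lambda$. It remains to apply Proposition \ref{equal} and Theorem \ref{ann}.
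\end{Proof}

\section{Hochschild cohomology}

In this section $\Lambda$ is symmetric and $\kk$ is arbitrary. Let $n\ge1$. A Hochschild cocycle $\eta:\Lambda^{\ot n}\to\Lambda$ gives a class $\eta_X\in\Ext^n_\Lambda(X,X)$ for each module $X$. On the bar resolution $X\ot\Lambda^{\ot\bullet}\ot\Lambda$, this class is represented, up to sign, by
$$x\ot a_1\ot\dots\ot a_n\ot a\mapsto x\,\eta(a_1\ot\dots\ot a_n)\,a.$$
These classes define the characteristic map $\underline\chi_\Lambda$ from $\HH^*(\Lambda)$ to the graded center of $\umod\Lambda$. Theorem \ref{ann} describes its kernel in degree zero. We now describe the kernel in positive degrees.

For composable matrices $d_1,\dots,d_n$ over $\Lambda$, let $\eta(d_1,\dots,d_n)$ be the matrix with entries
$$\eta(d_1,\dots,d_n)_{j_0j_n}=\sum_{j_1,\dots,j_{n-1}}\eta\big((d_1)_{j_0j_1}\ot\dots\ot(d_n)_{j_{n-1}j_n}\big).$$

\begin{Def}{\rm An {\it $(n+1)$-periodic complex} is a cyclically composable sequence of matrices $d_0,\dots,d_n$ over $\Lambda$ such that $d_id_{i+1}=0$ for all $i$ modulo $n+1$. Exactness is not required.}
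\end{Def}

For matrices of size one, such sequences underlie Loday's symbols \cite{Lod} and the truncated cycles of \cite{BHM}.

\begin{theorem}\label{higher}
The class of $\eta$ lies in $\Ker\underline\chi_\Lambda$ if and only if
$$\lambda\,\tr\big(d_0\,\eta(d_1,\dots,d_n)\big)=0$$
for every $(n+1)$-periodic complex $d_0,\dots,d_n$.
\end{theorem}
\begin{Proof}
Consider a complex of free modules
$$F_n\xrightarrow{d_n}\cdots\xrightarrow{d_2}F_1\xrightarrow{d_1}F_0$$
with chosen bases, and let $\ee:F_0\to X$ be the cokernel of $d_1$. Send the $j_i$-th basis vector of $F_i$ to
$$\sum_{j_0,\dots,j_{i-1}}\ee(e_{j_0})\ot(d_1)_{j_0j_1}\ot\dots\ot(d_i)_{j_{i-1}j_i}\ot1,$$
where the $e_{j}$ are the basis vectors of $F_0$. All faces of this element except the last one vanish, because $\ee d_1=0$ and $d_ld_{l+1}=0$. So, after adjusting signs, we obtain a chain map from $F_\bullet$ to the bar resolution of $X$ that lifts the identity of $X$. It pulls the cocycle representing $\eta_X$ back to $\pm\ee\,\eta(d_1,\dots,d_n)$. (This description of the characteristic map is known; compare \cite{Low}.)

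If $\eta_X=0$, then $\ee\,\eta(d_1,\dots,d_n)$ factors through $d_n$. Equivalently,
\begin{equation}\label{homot}
\eta(d_1,\dots,d_n)\in d_1\Hom_\Lambda(F_n,F_1)+\Hom_\Lambda(F_{n-1},F_0)\,d_n.
\end{equation}
Conversely, if $F_\bullet$ is the beginning of a free resolution of $X$, then \eqref{homot} implies $\eta_X=0$. Hence the class of $\eta$ lies in $\Ker\underline\chi_\Lambda$ if and only if \eqref{homot} holds for all complexes $F_\bullet$.

With respect to the pairing $\langle\,,\rangle$, the orthogonal complement of the right side of \eqref{homot} consists of the maps $d_0:F_0\to F_n$ with $d_0d_1=0$ and $d_nd_0=0$. So \eqref{homot} is equivalent to $\langle d_0,\eta(d_1,\dots,d_n)\rangle=0$ for all such $d_0$. This is the stated condition.
\end{Proof}

\begin{rema}{\rm
The K\"ulshammer and Reynolds ideals in Tate--Hochschild cohomology proposed in \cite[Section 6]{VZ} are inverse images under the characteristic map. They therefore contain all the classes described in Theorem \ref{higher}. By Corollary \ref{kills}, in degree zero they all contain the image of $K_1\Lambda$. So the classical sequence $K_1\Lambda\supseteq K_2\Lambda\supseteq\cdots$ has zero image in the center of $\umod\Lambda$. Theorem \ref{test} shows that longer flags and the factor $B$ recover it.}
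\end{rema}

\section{Examples}\label{examples}

We first compute the spaces $N_m$ for a monomial algebra $\Lambda=\kk Q/I$. An oriented cycle is {\it primitive} if it is not a proper power. For a primitive cycle $w$, let $n(w)$ be the largest $n\ge0$ such that all rotations of $w^n$ are nonzero in $\Lambda$. The space $N_\infty\Lambda$ has a basis consisting of the classes $[w^e]$. Here $w$ runs through the primitive cycles up to rotation, and $1\le e\le n(w)$.

\begin{prop}\label{monomial}
The space $N_m\Lambda$ is spanned by the classes $[w^e]$ with $me>n(w)$. Consequently,
$$\dim N_\infty\Lambda/N_m\Lambda=\sum_w\left\lfloor\frac{n(w)}{m}\right\rfloor.$$
Over any field, the multiset of the nonzero numbers $n(w)$ is invariant under derived equivalences and stable equivalences of Morita type between monomial algebras.
\end{prop}
\begin{Proof}
If $me>n(w)$, then $v^{me}=0$ for some rotation $v$ of $w$. Hence $[w^e]=[v^e]\in N_m\Lambda$.

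Now fix $w=a_1\cdots a_\ell$ and put $n=n(w)$. Define a homomorphism $\rho$ from $\kk Q$ to the algebra of $\ell\times\ell$ matrices over $\kk[[t]]$ by
$$\rho(e_u)=\sum_{i:\ a_i\ {\rm starts\ at}\ u}E_{ii},\qquad\rho(a)=t\sum_{i:\ a_i=a}E_{i,i+1}.$$
Here $u$ is a vertex, $a$ is an arrow, and indices are taken modulo $\ell$. Only subpaths of powers of $w$ have nonzero image. Such a subpath can lie in $I$ only if its length exceeds $n\ell$. Therefore $\rho(I)\equiv0$ modulo $t^{n\ell+1}$. Since $w$ is primitive, the trace of $\rho(c)$ for a cycle $c$ of positive length is $t^{e\ell}$ if $c$ is a rotation of $w^e$, and is zero if $c$ is not a rotation of a power of $w$.

Let $d$ be a matrix over $\Lambda$ with $d^m=0$, and lift it to a matrix $\tilde d$ over $\kk Q$. Then $\rho(\tilde d)^m\equiv0$ modulo $t^{n\ell+1}$. So every eigenvalue of $\rho(\tilde d)$, and hence its trace, has $t$-adic valuation greater than $n\ell/m$. If $me\le n$, the coefficient of $t^{e\ell}$ in this trace is thus zero. That coefficient is the coefficient of $[w^e]$ in $\tr(d)$. This proves the description of $N_m\Lambda$.

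The dimensions for all $m\ge1$ determine how many times each positive integer occurs among the $n(w)$, by descending induction. They are invariant by Theorem \ref{inv}.
\end{Proof}

In characteristic $p$, the map $\xi_p$ sends $[w^e]$ to $[w^{pe}]$. Hence $T_r\Lambda=N_{p^r}\Lambda$ for a monomial algebra, and the classical theory sees only those $m$ that are powers of $p$. For $\Lambda=\kk[x]/(x^n)$ we obtain
$$L_m\Lambda=\big(x^{\,n-\lceil n/m\rceil}\big).$$
For $m=2$ this agrees with the computation of the center of $\umod\Lambda$ in \cite{KL,KY}.

Symmetric examples come from trivial extensions. For an algebra $C$, let ${\bf T}C=C\oplus\Hom_\kk(C,\kk)$ be its trivial extension. The inclusion $C\to{\bf T}C$ and the projection ${\bf T}C\to C$ are algebra homomorphisms, and the kernel of the projection has square zero. So for $m\ge2$ the space $N_m{\bf T}C$ is the inverse image of $N_mC$. In the same way, $T_r{\bf T}C$ is the inverse image of $T_rC$ for $r\ge1$. It follows that
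\begin{equation}\label{triv}
\dim L_m{\bf T}C=\dim\HH_0(C)/N_mC,\qquad\dim K_r{\bf T}C=\dim\HH_0(C)/T_rC.
\end{equation}

\medskip
\noindent{\bf Algebras with the same center and K\"ulshammer ideals.}
Let $C_{a,b}$ be given by the quiver with two loops $x,y$ at the vertex $1$ and one arrow $1\to2$, with the relations
$$xy=yx=x^a=y^b=0.$$
Its center is $\kk$, and $\dim\HH_0(C_{a,b})=a+b$. The center of ${\bf T}C$ is $\ZZ(C)\oplus\Hom_\kk(\HH_0(C),\kk)$ for any $C$ (see \cite{BHZ}). So the center of ${\bf T}C_{a,b}$ is local of dimension $a+b+1$, and its radical has square zero.

Take $\Lambda={\bf T}C_{5,4}$ and $\Gamma={\bf T}C_{6,3}$. They have isomorphic centers and the same Cartan matrix $\left(\begin{smallmatrix}16&8\\8&2\end{smallmatrix}\right)$. The nonzero numbers $n(w)$ are $4,3$ for $C_{5,4}$ and $5,2$ for $C_{6,3}$. Proposition \ref{monomial} and \eqref{triv} give the following dimensions of the ideals $L_m$.
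$$\begin{array}{c|ccccc}
m&2&3&4&5&\ge6\\\hline
\dim L_m\Lambda&5&4&3&2&2\\
\dim L_m\Gamma&5&3&3&3&2
\end{array}$$
By Theorem \ref{inv}, these algebras are neither derived equivalent nor stably equivalent of Morita type, over any field. In characteristic two their ideals $K_r$, $r\ge1$, have equal dimensions $5,3,2,2,\dots$ and lie in the radical of the center. So some isomorphism of the centers matches all the K\"ulshammer ideals.

\medskip
\noindent{\bf An algebra with $K_1\ne L_2$ in characteristic two.}
Let $\charr\kk=2$ and
$$C=\kk\langle x,y\rangle/\big((x^2-y^2)+(x,y)^3\big).$$
Since $(x+y)^2=xy+yx$ is a commutator, $[x+y]\in T_1C$. We show that $[x+y]\notin N_2C$.

Let $d$ be an endomorphism of a free module with $d^2=0$. Suppose that $d$ is nonzero modulo the radical. Then there is a vector $v$ such that $v$ and $dv$ are linearly independent modulo the radical. They span a $d$-invariant free summand on which $d$ has trace zero. Factoring out such summands, we may assume that
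$$d\equiv Dx+Ey\pmod{J_C^2}$$
for some matrices $D$ and $E$ over $\kk$. The elements $x^2,xy,yx$ form a basis of $J_C^2$. So $d^2=0$ gives
$$DE=ED=0,\qquad D^2+E^2=0.$$
Then $D^3=E^3=0$, and both matrices have trace zero. Hence $N_2C$ lies in the image of $J_C^2$, which does not contain $[x+y]$. By \eqref{triv}, $K_1{\bf T}C$ is strictly smaller than $L_2{\bf T}C$. Thus the factor $B$ cannot be omitted from Theorem \ref{test}.

\begin{thebibliography}{99}
\bibitem{BHM} P. A. Bergh, Y. Han, D. Madsen, Hochschild homology and truncated cycles, Proc. Amer. Math. Soc. 140 (2012).
\bibitem{BHZ} C. Bessenrodt, T. Holm, A. Zimmermann, Generalized Reynolds ideals for non-symmetric algebras, J. Algebra 312 (2007).
\bibitem{Bro} M. Brou\'e, Equivalences of blocks of group algebras, in: Finite-dimensional algebras and related topics, Kluwer, 1994.
\bibitem{CX} P. Chen, B. Xing, Stable equivalence of quadratic monomial algebras, arXiv:2611.05889.
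\bibitem{Chen} X.-W. Chen, The stable monomorphism category of a Frobenius category, Math. Res. Lett. 18 (2011).
\bibitem{Ese} \"O. Esentepe, The cohomology annihilator of a curve singularity, J. Algebra 541 (2020).
\bibitem{Fed} R. Fedder, $F$-purity and rational singularity, Trans. Amer. Math. Soc. 278 (1983).
\bibitem{HZ} T. Holm, A. Zimmermann, Generalized Reynolds ideals and derived equivalences for algebras of dihedral and semidihedral type, J. Algebra 320 (2008).
\bibitem{IKM} O. Iyama, K. Kato, J. Miyachi, Derived categories of $N$-complexes, J. London Math. Soc. 96 (2017).
\bibitem{IT} S. B. Iyengar, R. Takahashi, Annihilation of cohomology and strong generation of module categories, Int. Math. Res. Not. (2016).
\bibitem{KL} R. Kessar, M. Linckelmann, The graded center of the stable category of a Brauer tree algebra, Q. J. Math. 61 (2010).
\bibitem{KLZ} S. K\"onig, Y. Liu, G. Zhou, Transfer maps in Hochschild (co)homology and applications to stable and derived class invariants and the Auslander--Reiten conjecture, Trans. Amer. Math. Soc. 364 (2012).
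\bibitem{KY} H. Krause, Y. Ye, On the centre of a triangulated category, Proc. Edinb. Math. Soc. 54 (2011).
\bibitem{Kul} B. K\"ulshammer, Bemerkungen \"uber die Gruppenalgebra als symmetrische Algebra I, II, J. Algebra 72 (1981), 75 (1982).
\bibitem{Len} H. Lenzing, Nilpotente Elemente in Ringen von endlicher globaler Dimension, Math. Z. 108 (1969).
\bibitem{Lin} M. Linckelmann, On graded centres and block cohomology, Proc. Edinb. Math. Soc. 52 (2009).
\bibitem{LZZ} Y. Liu, G. Zhou, A. Zimmermann, Higman ideal, stable Hochschild homology and Auslander--Reiten conjecture, Math. Z. 270 (2012).
\bibitem{Lod} J.-L. Loday, Symboles en $K$-th\'eorie alg\'ebrique sup\'erieure, C. R. Acad. Sci. Paris 292 (1981).
\bibitem{Low} W. Lowen, Hochschild cohomology, the characteristic morphism and derived deformations, Compos. Math. 144 (2008).
\bibitem{Ric} J. Rickard, Derived equivalences as derived functors, J. London Math. Soc. 43 (1991).
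\bibitem{VZ} Y. Volkov, A. Zvonareva, K\"ulshammer ideals of graded categories and Hochschild cohomology, arXiv:1705.03113.
\bibitem{XZZ} B.-L. Xiong, P. Zhang, Y.-H. Zhang, Auslander--Reiten translations in monomorphism categories, Forum Math. 26 (2014).
\bibitem{Zim} A. Zimmermann, Invariance of generalised Reynolds ideals under derived equivalences, Math. Proc. R. Ir. Acad. 107A (2007).
\end{thebibliography}

\end{document}
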